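\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CP}{\mathcal{P}}
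\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\tpi}{2\pi\mathrm{i}}

\title{Zilber-Pink in $Y(1)^n$: A short proof for cusps and CM coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Papas proved the Zilber-Pink conjecture for curves in $Y(1)^n$ over $\Qb$ whose closure contains a point with all coordinates equal to $\infty$, apart from at most one singular modulus. We give a short proof, which includes the earlier case of Daw and Orr and allows two singular moduli. The height bound behind it comes from differentiating the modular equation and applying Siegel's lemma once. It uses no results on G-functions, no N\'eron models and no de Rham cohomology.
\end{abstract}

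\section{Introduction}

The Pila-Zannier method reduces the Zilber-Pink conjecture for a curve in $Y(1)^n$ to a lower bound for Galois orbits, and isogeny estimates reduce this in turn to an upper bound for heights. The purpose of this note is to prove such a height bound directly, from classical identities for the $j$-function, when the curve meets the boundary in a suitable point.

Let $C\subset Y(1)^n=\mathbb{A}^n$ be an irreducible curve over $\Qb$ which is \emph{Hodge generic}, meaning that no proper special subvariety contains it. The conjecture asserts that only finitely many points of $C$ lie on special subvarieties of codimension at least $2$. Habegger and Pila proved it for asymmetric curves \cite[Theorem 1]{HP12}. They also settled one part of it for all curves. Recall that a special subvariety is \emph{strongly special} if no coordinate is constant on it.

\begin{theorem}[\cite{HP12}, Theorem 2]\label{thm:HP}
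A Hodge generic irreducible curve $C\subset Y(1)^n$ over $\Qb$ has only finitely many points on special subvarieties of codimension at least $2$ that are not strongly special.
\end{theorem}

What remains are the points at which two different pairs of coordinates satisfy modular equations. Daw and Orr \cite[Theorem 1.3]{DO} proved their finiteness when the closure $\bar C$ of $C$ in $X(1)^n=(\mathbb{P}^1)^n$ contains $(\infty,\ldots,\infty)$. Papas \cite{Pap24} allowed other boundary points, and we keep his terminology.

\begin{definition}
Fix a point $(\zeta_1,\ldots,\zeta_n)\in\bar C\setminus Y(1)^n$. The coordinate $i$ is \textbf{singular} if $\zeta_i=\infty$. It is \textbf{CM} if $\zeta_i$ is a singular modulus, that is, the $j$-invariant of a CM elliptic curve.
\end{definition}

We prove the following.

\begin{theorem}\label{thm:main}
Let $C\subset Y(1)^n$ be a Hodge generic irreducible curve over $\Qb$. Suppose that, for some point of $\bar C\setminus Y(1)^n$, at most two coordinates are CM and all the others are singular. Then only finitely many points of $C$ lie on special subvarieties of codimension at least $2$.
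\end{theorem}

With at most one CM coordinate this is the main theorem of \cite{Pap24}, Theorem 1.4 there. With none it is the theorem of Daw and Orr, and for $n=3$ it contains \cite[Theorem 1.5]{Pap24}. We use no result from either paper. A version for individual pairs of coordinates is Theorem \ref{thm:pairs}.

The proof in \cite{Pap24} passes to covers of $C$ carrying semiabelian integral models, attaches G-functions to their relative periods, and determines the functional relations among these. It then constructs relations among their values in six cases and applies the Hasse principle of Andr\'e and Bombieri. Later work has weakened \cite{DOP} and then removed \cite{Pap26} the boundary condition when the two pairs share a coordinate, which settles the case $n=3$. Those proofs add crystalline cohomology to the same framework. For $n\geq4$, Theorem \ref{thm:main} also concerns disjoint pairs.

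\subsection{Summary}

In Section \ref{sec:background} we treat the cusp and the CM points alike. Each has a natural local coordinate $q$ on $X(1)$, and we use only the series $q\,dj/dq$ and its first two derivatives. We measure heights by a function on the curve with a single pole, so no cover of the curve is needed.

In Section \ref{sec:relations} we differentiate the modular equation. One identity, \eqref{eq:pairing}, gives all the archimedean relations, and their non-triviality amounts to the fact that a quadric surface does not lie in a plane. For a point of degree $d$ we obtain $O(d)$ relations of bounded degree.

In Section \ref{sec:heights} we show that the places at which any one relation holds carry only a small part of the height. This replaces the Hasse principle. Because our relations have controlled height, factorial denominators do no harm, and we never need to know that our series are G-functions. Theorem \ref{thm:main} then follows by the usual counting argument.

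Apart from classical facts, we quote four results: Theorem \ref{thm:HP}, the normality theorem for monodromy groups, an isogeny estimate, and a form of the Pila-Wilkie theorem. The earlier proof depends on these as well.

\medskip
\noindent\textbf{Attribution.} The plan of bounding a height through relations at the places where a point is near the boundary is Andr\'e's \cite[Chapter X]{And89}. Daw and Orr \cite{DO} used two isogenies to eliminate $\tpi$, and used the Tate parameter to find a relation common to the finite places. That a CM coordinate can be paired with a singular one, leaving a power of $\tpi$ and no finite places, is the observation of \cite{Pap24}. Differentiating the modular equation at a CM point is classical; compare \cite[Appendix I]{Mas75}. Proposition \ref{prop:one} is a crude relative of Bombieri's main inequality \cite{Bom81}. Its proof is Siegel's method \cite{Sie29}, with Runge's device of functions having one pole and a zero estimate by Fuchs's relation in the manner of Chudnovsky and of Bertrand and Beukers \cite{BB85}. Classes of places are also treated one at a time in \cite{Pap26}, there by an interpolated Hasse principle.

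\subsection{Notation}

We regard $\Qb$ as a subfield of $\C$. By a \emph{place} of a number field $L$ we mean an embedding $v:L\to\C_v$, where $\C_v$ is $\C$ or some $\C_p$. Thus there are $[L:\Q]$ places above each place of $\Q$. When we evaluate a polynomial or series over $L$ in $\C_v$, we tacitly apply $v$ to its coefficients. We put
\[
h(\alpha_1,\ldots,\alpha_r)=\frac1{[L:\Q]}\sum_v\log\max\{1,|\alpha_1|_v,\ldots,|\alpha_r|_v\},
\]
and the height of a polynomial is that of its tuple of coefficients.

The letter $c$ denotes positive constants, which may change from one occurrence to the next. These and all implied constants depend only on $C$, the boundary point, and the choices made in Section \ref{sec:setting}. Finally, $\CF=\{\tau:|\re\tau|\leq1,\ \im\tau\geq\frac12\}$.

\section{Recollections on the modular function}\label{sec:background}

\subsection{Modular and differential equations}

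The modular polynomial $\Phi_M\in\Z[X,Y]$ is defined by
\begin{equation}\label{eq:factor}
\Phi_M(j(\tau),Y)=\prod_\gamma\bigl(Y-j(\gamma\tau)\bigr),
\end{equation}
where $\gamma$ runs over upper triangular representatives of the primitive integer matrices of determinant $M$, modulo $\SL_2(\Z)$ on the left. It is symmetric up to sign, and its degree and height are $O(M^2)$ \cite{Coh84}.

Write a prime for $d/d\tau$ and a dot for $d/dx$, where $x=j(\tau)\neq0,1728$. The functions $\sqrt{j'}$ and $\tau\sqrt{j'}$ are solutions, with Wronskian $1$, of the classical Fuchsian equation
\[
\ddot\omega+\tfrac12S(x)\,\omega=0,\qquad S(x)=\frac{x^2-1968x+2654208}{2x^2(x-1728)^2}.
\]
Let $\mathfrak p$ be the space of complex polynomials $p(\tau)$ of degree at most $2$. The discriminant is a non-degenerate quadratic form on $\mathfrak p$; we denote its bilinear form by $\langle\cdot,\cdot\rangle$. The group $\PGL_2(\C)$ acts by $\gamma^*p(\tau)=p(\gamma\tau)/\gamma'(\tau)$, and the non-zero polynomials of any given discriminant form one orbit. For $p\in\mathfrak p$ put
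\[
u_p=p(\tau)j'(\tau),\qquad \bu_p=(u_p,\dot u_p,\ddot u_p).
\]
Factoring $p$ shows that $u_p$ is a product $\omega_1\omega_2$ of two solutions of the equation above. Differentiating this product gives
\begin{gather}
\dddot u_p+2S\dot u_p+\dot Su_p=0,\label{eq:ode}\\
\Theta_x(\bu_p)=(\omega_1\dot\omega_2-\dot\omega_1\omega_2)^2=\disc p,\label{eq:quadric}
\end{gather}
where $\Theta_x(Y_0,Y_1,Y_2)=Y_1^2-2Y_0Y_2-2S(x)Y_0^2$. Hence, for fixed $\tau$, the map $p\mapsto\bu_p(\tau)$ is an isomorphism of quadratic spaces $(\mathfrak p,\disc)\to(\C^3,\Theta_x)$.

\subsection{Expansions at the cusp and at CM points}

Let $\zeta$ be $\infty$ or a singular modulus. In the second case write $\zeta=j(\tau_0)$ with $\tau_0$ in the standard fundamental domain, and let $w\in\{1,2,3\}$ be the ramification index of $j$ at $\tau_0$. Put
\begin{align*}
q&=\exp(\tpi\tau), & p_\zeta&=\frac1{\tpi} &&\text{if }\zeta=\infty,\\
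q&=\Bigl(\frac{\tau-\tau_0}{\tau-\bar\tau_0}\Bigr)^{w}, & p_\zeta&=\frac{(\tau-\tau_0)(\tau-\bar\tau_0)}{w(\tau_0-\bar\tau_0)} &&\text{otherwise.}
\end{align*}
In both cases $q$ is a local coordinate on $X(1)$ at $\zeta$, we have $u_{p_\zeta}=q\,dj/dq$, and $\disc p_\zeta\in\Q$. Let $u_\zeta$ be the expansion of $q\,dj/dq$ in powers of $1/x$ or of $x-\zeta$ respectively. Since $j=J(q)\in q^{-1}+\Z[[q]]$ at the cusp, we have $u_\infty\in-x+\Z[[1/x]]$.

\begin{lemma}\label{lem:CM}
Let $\zeta$ be a singular modulus. Then $\sigma(u_\zeta)=u_{\sigma(\zeta)}$ for every automorphism $\sigma$ of $\C$. In particular the coefficients of $u_\zeta$ lie in $\Q(\zeta)$. The first $T\geq 2$ of them have a common denominator of size $\exp O(T\log T)$.
\end{lemma}

\begin{proof}
An element $\gamma\in\GL_2^+(\Q)$ fixing $\tau_0$ multiplies $q$ by a constant $\mu$. It therefore induces a series $\psi=\zeta+\mu(x-\zeta)+\cdots$ such that $\Phi_M(x,\psi)=0$ for some $M$, and
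\begin{equation}\label{eq:invariant}
u_\zeta\circ\psi=\dot\psi\,u_\zeta .
\end{equation}
Conversely, every formal solution $\psi=\zeta+\cdots$ of an equation $\Phi_M(x,\psi)=0$ arises in this way, as one sees by reading \eqref{eq:factor} in $\C[[\tau-\tau_0]]$.

The multipliers $\mu$ are the numbers $(\bar\alpha/\alpha)^w$ with $\alpha\in\Q(\tau_0)^\times$, so we may choose $\psi$ with $\mu$ not a root of unity. Then $u_\zeta$ is the only solution of \eqref{eq:invariant} of the form $(x-\zeta)+\cdots$. Indeed, the quotient $1+a(x-\zeta)^l+\cdots$ of two solutions is invariant under $\psi$, which forces $a\mu^l=a$. Now $\sigma(\psi)$ is a series of the same kind at $\sigma(\zeta)$, so uniqueness gives $\sigma(u_\zeta)=u_{\sigma(\zeta)}$.

By \eqref{eq:ode}, the coefficients $b_l$ of $u_\zeta$ satisfy a recurrence of finite length $P_0(l)b_l=\sum_{k\geq1}P_k(l)b_{l-k}$. Here the $P_k$ are polynomials with algebraic integer coefficients, and we may arrange that $0\neq P_0\in\Z[l]$. A fixed multiple of the product of the non-zero values $P_0(l)$, $l\leq T$, is then a common denominator.
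\end{proof}

\subsection{Our setting}\label{sec:setting}

From now on we fix a Hodge generic curve $C$ and a boundary point $(\zeta_1,\ldots,\zeta_n)$. Let $\tilde C$ be the smooth projective model of $C$, let $s_0\in\tilde C$ lie above the boundary point, and let $x_1,\ldots,x_n$ be the coordinate functions. Let $\CI$ be the set of coordinates that are singular or CM; the index $i$ will always belong to $\CI$. By Hodge genericity these $x_i$ are non-constant. Let $K$ be a sufficiently large number field over which everything is defined, and which contains the imaginary quadratic fields of the CM coordinates.

By Riemann-Roch there is a function $y$ on $\tilde C$ whose only pole is $s_0$, of order $e\geq1$ say. We expand functions as Laurent series in $t=y^{-1/e}$, so that $K(\tilde C)\subset K((t))$. Choose also functions $\bz=(z_1,\ldots,z_g)$, regular away from $s_0$, whose pole orders generate the Weierstrass semigroup of $s_0$. Then the Riemann-Roch space $L(ks_0)$, which has dimension $k+O(1)$, has a basis of monomials in $\bz$ of degree at most $k$. Let $\bu_i\in K((t))^3$ be the result of substituting $x_i(t)$ into $(u_{\zeta_i},\dot u_{\zeta_i},\ddot u_{\zeta_i})$.

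Eisenstein's theorem says that if $f\in1+tK[[t]]$ is algebraic over $K(t)$, then $f(at)\in\CO_K[[t]]$ for some integer $a\geq1$. Also, singular moduli are algebraic integers. So after rescaling $t$ and $y$ we have, with $a_i\in\CO_K\setminus\{0\}$ and $e_i\geq1$,
\begin{equation}\label{eq:integral}
1/x_i\in a_it^{e_i}\bigl(1+t\CO_K[[t]]\bigr)\quad(i\text{ singular}),\qquad x_i\in\CO_K[[t]]\quad(i\text{ CM}),
\end{equation}
and there is an integer $b\geq1$ that is a common denominator for all coefficients of $\bz$ and of the $\bu_i$ with $i$ singular. For $i$ CM, the series $\bu_i$ inherits the bound on denominators in Lemma \ref{lem:CM}.

Fix a small $\epsilon\in(0,1)$. For each embedding $v:K\to\C$ all these series converge on $0<|t|\leq\epsilon$, and by Lemma \ref{lem:CM} for each such $t$ there are $\tau_i\in\CF$ with
\begin{equation}\label{eq:uniformise}
x_i(t)=j(\tau_i),\qquad \bu_i(t)=\bu_{p_i}(\tau_i),\qquad\text{where }p_i=p_{v(\zeta_i)}.
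\end{equation}

Clearing denominators, choose a non-zero derivation $\partial$ of $K(\tilde C)/K$ such that $\partial z_1,\ldots,\partial z_g$ and all $\partial x_i$, $S(x_i)\partial x_i$, $\dot S(x_i)\partial x_i$ lie in $\CO_K[\bz]$. Introduce variables $\bZ$ for $\bz$ and a triple of variables $\bY_i=(Y_{i0},Y_{i1},Y_{i2})$ for each $\bu_i$. By \eqref{eq:ode}, $\partial$ lifts to a derivation of $\CO_K[\bZ,\bY]$ that preserves $\CO_K[\bZ]$ and sends each entry of $\bY_i$ to a linear form in $\bY_i$ over $\CO_K[\bZ]$. We fix such a lift.

Let $U\subset\tilde C\setminus\{s_0\}$ be a dense Zariski open set that embeds in $C$. We take it so small that, on $U$, the vector field $\partial$ has no zeros or poles, and each $x_i$ avoids $0$ and $1728$ and is a quotient of elements of $K[\bz]$ with non-vanishing denominator.

For a non-empty set $I\subset\CI$ and $s\in U$, write $\bu=(\bu_i)_{i\in I}$ and
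\[
\CX_s=\{(\bY_i)_{i\in I}:\ \Theta_{x_i(s)}(\bY_i)=\disc p_{\zeta_i}\text{ for all }i\in I\}.
\]
This is a product of geometrically irreducible quadric surfaces. Both $\bu$ and $(\tau_i)_{i\in I}$ continue analytically to multivalued functions on $U(\C)$.

\begin{lemma}\label{lem:monodromy}
Let $s\in U(\C)$. The values at $s$ of the branches of $(\tau_i)_{i\in I}$ are Zariski dense in $\C^I$, and those of the branches of $\bu$ are Zariski dense in $\CX_s$.
\end{lemma}

\begin{proof}
The connected algebraic monodromy group of a polarisable variation of $\Z$-Hodge structures on a smooth variety is normal in the derived generic Mumford-Tate group \cite[Theorem 1]{And92}. For a product of elliptic curves over $U$ with invariants $x_i$, $i\in I$, the latter group is $\SL_2^I$ by Hodge genericity. Each factor has infinite monodromy, since $x_i$ has a pole. So the monodromy group $\Gamma\subset\PSL_2(\Z)^I$ of $(\tau_i)$ is Zariski dense in $\PGL_2^I$. Continuation by $(\gamma_i)\in\Gamma$ replaces $\tau_i$ by $\gamma_i\tau_i$ and $\bu_{p_i}$ by $\bu_{\gamma_i^*p_i}$. The second claim now follows from \eqref{eq:quadric} and the description of the orbits in $\mathfrak p$.
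\end{proof}

For $s\in U(\Qb)$ we put
\[
d=[K(s):\Q],\qquad h(s)=\max\{2,h(y(s))\}.
\]
The value at $s$ of any fixed regular function on $U$ has height $O(h(s))$. Call a place $v$ of $K(s)$ \emph{near} if it is finite and $|y(s)|_v>1$, or archimedean and $|y(s)|_v>\epsilon^{-e}$. For a set $V$ of near places let $\lambda(V)=d^{-1}\sum_{v\in V}\log|y(s)|_v$. Then $\lambda(V)\leq h(s)$, and
\begin{equation}\label{eq:total}
h(s)\leq\lambda(\{\text{all near places}\})+c .
\end{equation}

\begin{lemma}\label{lem:near}
If $v$ is near, there is $\xi_v\in\C_v$ with $\xi_v^{-e}=y(s)$ at which the series $\bz$ and $x_i$ take the values $\bz(s)$ and $x_i(s)$.
\end{lemma}

\begin{proof}
Let $f=T_1z_1+\cdots+T_gz_g$ with indeterminates $T_1,\ldots,T_g$. Its characteristic polynomial for the extension $K(\tilde C)/K(y)$ has coefficients in $K[y,T_1,\ldots,T_g]$, and it equals $\prod_{\eta^e=1}(X-f(\eta t))$. Take any $\xi$ with $\xi^{-e}=y(s)$. The series converge at $\xi$ because $v$ is near, and we get $\prod_\eta(f(s)-f(\eta\xi))=0$ in $\C_v[T_1,\ldots,T_g]$. One factor vanishes, and we let $\xi_v=\eta\xi$. The claim for $x_i$ follows by writing it as a quotient of elements of $K[\bz]$.
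\end{proof}

\section{Isogenies and relations}\label{sec:relations}

\subsection{Differentiating the modular equation}

\begin{lemma}\label{lem:isogeny}
Suppose that $\alpha_1=j(\tau_1)$ and $\alpha_2=j(\tau_2)$, with $\tau_1,\tau_2\in\CF$, are algebraic, are not singular moduli, and satisfy $\Phi_M(\alpha_1,\alpha_2)=0$. Write $\tau_2=\gamma\tau_1$ with $\gamma$ a primitive integer matrix of determinant $M$. Then:
\begin{enumerate}
\item neither partial derivative of $\Phi_M$ vanishes at $(\alpha_1,\alpha_2)$;
\item the entries of $\gamma$ are $O(M^2)$;
\item there is a non-degenerate bilinear form $B$ on $\C^3$, with coefficients in $\Q(\alpha_1,\alpha_2)$ and $h(B)\ll M^2(1+h(\alpha_1,\alpha_2))$, such that
\begin{equation}\label{eq:pairing}
B\bigl(\bu_{p_1}(\tau_1),\bu_{p_2}(\tau_2)\bigr)=\langle p_1,\gamma^*p_2\rangle\qquad\text{for all }p_1,p_2\in\mathfrak p.
\end{equation}
\end{enumerate}
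\end{lemma}

\begin{proof}
(1) A repeated root in \eqref{eq:factor} at $\tau_1$ would give a non-scalar rational matrix fixing $\tau_1$, making $\alpha_1$ a singular modulus. The other derivative is handled by symmetry.

(2) If $\gamma_{21}=0$, then $\gamma_{11}\gamma_{22}=M$, and taking real parts gives $|\gamma_{12}|\leq2M$. Otherwise use $|\gamma_{21}\tau_1+\gamma_{22}|^2=M\im\tau_1/\im\tau_2$. It gives $\gamma_{21}^2\im\tau_1\im\tau_2\leq M$, so $\gamma_{21}$ and $\im\tau_1$ are $O(M)$, and then so is $\gamma_{22}$. The same argument for the adjugate matrix gives $\gamma_{11}=O(M)$, and the determinant bounds $\gamma_{12}$.

(3) Let $\varphi$ be the holomorphic germ at $\alpha_1$ with $\varphi(j(\tau))=j(\gamma\tau)$. The chain rule gives
\[
u_{\gamma^*p}=(u_p\circ\varphi)/\dot\varphi .
\]
Differentiating twice, we find $\bu_{\gamma^*p}(\tau_1)=\Lambda\,\bu_p(\tau_2)$. Here $\Lambda$ is a triangular matrix with diagonal $(1/\dot\varphi,1,\dot\varphi)$, whose entries are universal integer polynomials in the values of $\dot\varphi^{\pm1}$, $\ddot\varphi$, $\dddot\varphi$ at $\alpha_1$. Put $B(\bY,\bY')=\Theta_{\alpha_1}(\bY,\Lambda\bY')$, using the bilinear form of $\Theta_{\alpha_1}$. Then \eqref{eq:pairing} follows from \eqref{eq:quadric}. By (1) and implicit differentiation, the three derivatives of $\varphi$ are universal rational functions of the partial derivatives of $\Phi_M$ of order at most $3$ at $(\alpha_1,\alpha_2)$. This gives the field of definition and the height of $B$.
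\end{proof}

\subsection{Relations at points with unlikely isogenies}

\begin{definition}
A \textbf{relation} at $s\in U(\Qb)$ consists of a set $I\subset\CI$ with $1\leq|I|\leq4$ and a polynomial $Q\in K(s)[\bY_i:i\in I]$, of degree at most $2$ in each triple, that does not vanish identically on $\CX_s$. It \textbf{holds} at a near place $v$ if $Q(\bu(\xi_v))=0$. When $v$ is finite we require here that all $i\in I$ be singular, so that $\bu(\xi_v)$ converges.
\end{definition}

\begin{definition}\label{def:unlikely}
A point $s\in U(\Qb)$ has \textbf{unlikely isogenies} if
\begin{equation}\label{eq:two}
\Phi_{M_1}(x_{i_1}(s),x_{i_2}(s))=\Phi_{M_2}(x_{i_3}(s),x_{i_4}(s))=0,
\end{equation}
where $\{i_1,i_2\}\neq\{i_3,i_4\}$ are two-element subsets of $\CI$, at least one of the four indices is singular, and none of the four values is a singular modulus. We then write $M=\max\{M_1,M_2\}$.
\end{definition}

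\begin{prop}\label{prop:relations}
Let $s$ have unlikely isogenies. There are $O(d)$ relations at $s$, each of height $O(M^2h(s))$, such that at every near place one of them holds.
\end{prop}

\begin{proof}
We may assume that $i_1$ is singular.

\medskip
\textbf{Archimedean places.} There are at most $d$ of these, so each may have its own relation. Take $I=\{i_1,i_2,i_3,i_4\}$ and view $K(s)$ inside $\C$ by means of $v$. In \eqref{eq:uniformise}, the polynomial $p_i$ is $1/(\tpi)$ if $i$ is singular, and has coefficients in $K$ if $i$ is CM. So Lemma \ref{lem:isogeny} gives non-degenerate forms $B_1(\bY_{i_1},\bY_{i_2})$ and $B_2(\bY_{i_3},\bY_{i_4})$ over $K(s)$ whose values at $\bu(\xi_v)$ are
\[
\rho_1(\tpi)^{-\nu_1}\qquad\text{and}\qquad\rho_2(\tpi)^{-\nu_2}.
\]
Here $\rho_1,\rho_2\in K$ have height $O(\log 2M)$, and $\nu_1\in\{1,2\}$, $\nu_2\in\{0,1,2\}$ count the singular indices in the two pairs. The polynomial
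\[
Q=\begin{cases}B_1&\text{if }\rho_1=0,\\[2pt] \rho_1^{\nu_2}B_2^{\nu_1}-\rho_2^{\nu_1}B_1^{\nu_2}&\text{if }\rho_1\neq0\end{cases}
\]
vanishes at $\bu(\xi_v)$ and has the required degree and height.

It remains to see that $Q\neq0$ on $\CX_s$. A non-zero linear form takes infinitely many values on an irreducible quadric surface. This settles the case $Q=B_1$. In the other case choose an index $l$ in the second pair but not in the first, and fix a non-zero point on each of the other quadrics. As $\bY_l$ varies on its quadric, $B_1$ is constant while $B_2$ takes infinitely many values. So $Q$ is not constant.

\medskip
\textbf{Finite places.} Let $v$ be finite and near, and put $\alpha_1=x_{i_1}(s)$, $\alpha_2=x_{i_2}(s)$. By \eqref{eq:integral} and Lemma \ref{lem:near} we have $|\alpha_1|_v>1$, so $\alpha_1=J(q)$ for some $q\in\C_v$ with $|q|_v=|\alpha_1|_v^{-1}$. Now \eqref{eq:factor} is an identity of Laurent series in $q^{1/M_1}$ with algebraic integer coefficients, so it may be evaluated in $\C_v$. It shows that $\alpha_2=J(\eta q^\kappa)$, where $\eta$ is a root of unity and $\kappa$ is a quotient of two positive divisors of $M_1$. In particular $|\alpha_2|_v=|\alpha_1|_v^\kappa>1$, so $i_2$ is singular by \eqref{eq:integral}. (If $i_2$ is CM there are thus no finite near places.)

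Apply $q\,d/dq$ to the identity $\Phi_{M_1}(J(q),J(\eta q^\kappa))=0$. The result says that
\[
Q_\kappa=\frac{\partial\Phi_{M_1}}{\partial X}(\alpha_1,\alpha_2)\,Y_{i_10}+\kappa\,\frac{\partial\Phi_{M_1}}{\partial Y}(\alpha_1,\alpha_2)\,Y_{i_20}
\]
vanishes at $\bu(\xi_v)$, where now $I=\{i_1,i_2\}$. By Lemma \ref{lem:isogeny}(1) this is a non-zero linear form, hence a relation, and its height is $O(M^2h(s))$. It depends on $v$ only through $\kappa$. By \eqref{eq:integral} we have $\kappa=e_{i_2}/e_{i_1}$, except possibly at the $O(d)$ places dividing $a_{i_1}a_{i_2}$.
\end{proof}

\section{Height bounds and Zilber-Pink}\label{sec:heights}

\subsection{Height bounds}

We use Siegel's lemma in its standard form \cite[Chapter I]{Lan66}. A system of $E$ homogeneous linear equations over $\CO_K$ in $E'>E$ unknowns, whose coefficients have all conjugates bounded by $H\geq1$, has a non-zero solution in $\CO_K$ with all conjugates bounded by $c(cE'H)^{E/(E'-E)}$.

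\begin{prop}\label{prop:one}
Let $Q$ be a relation at $s\in U(\Qb)$, and let $V$ be a set of near places at which it holds. Then for every integer $D\geq2$,
\[
\lambda(V)\ll\frac{h(s)}D+D^{25}\log\bigl(h(s)+h(Q)\bigr).
\]
\end{prop}

\begin{proof}
Since $\lambda(V)\leq h(s)$, we may assume that $D$ exceeds any given constant. Let $m=|I|\leq4$. Call a monomial in $(\bY_i)_{i\in I}$ \emph{reduced} if no $Y_{i1}^2$ divides it. The equations of $\CX_s$ express $Y_{i1}^2$ in terms of $Y_{i0}$ and $Y_{i2}$. So the reduced monomials are a basis of the coordinate ring of $\CX_s$, and reducing a polynomial does not raise its degree in any triple. The number of reduced monomials of degree at most $D$ in each triple is $N=(D+1)^{2m}$. With $c_0$ a large constant, put
\[
k=2\bigl\lceil c_0N^2(h(s)+h(Q))\bigr\rceil,\qquad T=(N-\tfrac32)k,\qquad A=N^3k\log k .
\]

\textbf{Step 1: The auxiliary function.} We look for a non-zero linear combination $R(\bz,\bY)$ of these $N$ monomials, with coefficients in $L(ks_0)$, such that the series $F=R(\bz,\bu)$ has order at least $T$ in $t$. In the monomial basis of $L(ks_0)$ there are $N(k+O(1))$ unknowns. There are at most $T+k+cD$ equations, so the unknowns outnumber the equations by at least $k/4$. The coefficients of the equations have conjugates of size $\exp O(Nk)$, by Cauchy's inequality on $|t|=\epsilon$. By Section \ref{sec:setting} they have a common denominator of size $\exp O(DNk\log k)$. Siegel's lemma, in which the exponent is at most $4N$, gives a solution $R\in\CO_K[\bZ,\bY]$ whose coefficients have conjugates of size $\exp O(A)$.

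For $0\leq l<2k$ let $R_l=\partial^lR\in\CO_K[\bZ,\bY]$, so that $\partial^lF=R_l(\bz,\bu)$. This polynomial has total degree $O(k)$ and degree at most $D$ in each triple. Each application of $\partial$ multiplies the size of the coefficients by $O(k)$, so their conjugates are still $\exp O(A)$. Each application also lowers orders at $s_0$ by at most a constant. Hence the coefficients of $R_l(\bz,\bY)$, as a polynomial in $\bY$, lie in $L((k+cl)s_0)$, and since $D$ is large,
\begin{equation}\label{eq:order}
\ord_t\partial^lF\geq T-ck\geq Nk/2 .
\end{equation}

\textbf{Step 2: The zero estimate.} We claim that the polynomials $R_l(\bz(s),\bY)$ with $l<2k$ span an $N$-dimensional space of functions on $\CX_s$.

Continue $F$ analytically over $U(\C)$. It is non-zero, by Lemma \ref{lem:monodromy} applied at a point where some coefficient of $R$ does not vanish. All the $\partial^lF$ lie in the $K(\tilde C)$-span of $N$ reduced monomials in $\bu$, so $F$ satisfies a linear differential equation of order at most $N$. Its branches therefore span a complex vector space of dimension $N'\leq N$. Choose a basis of branches $F_1=F,F_2,\ldots,F_{N'}$, and let
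\[
W=\det(\partial^lF_a)_{0\leq l<N',\ 1\leq a\leq N'}\neq0 .
\]

Let $t_P$ be a local parameter at $P\in\tilde C$. As \eqref{eq:ode} is Fuchsian, all branches of $\bu$ are $O(|t_P|^{-c})$ on sectors at $P$, with one exponent $c$. Also, continuation multiplies $W$ by constants. So near $P$ the function $W$ is $t_P^{\theta_P}$ times a holomorphic unit, for some $\theta_P\in\C$. The $\theta_P$ are the residues of the meromorphic form $dW/W$, and hence their sum is $0$.

For $P\in U$ we have $\theta_P=\ord_PW\geq0$. At the finitely many other points $P\neq s_0$ the coefficients of $R_l$ are regular, so $\re\theta_P\geq-cN^2$. At $s_0$ the entries $\partial^lF_1$ have order at least $T-cN$, and the other entries grow at most like $|t|^{-k-cN}$. Thus $\re\theta_{s_0}\geq T-(N'-1)k-cN^2$. Adding up, we get
\[
0\leq\ord_sW\leq(N'-N+\tfrac12)k+cN^2 .
\]
As $c_0$ is large, $cN^2<k/2$. It follows that $N'=N$ and $\ord_sW<k$.

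So $\partial^{l}W(s)\neq0$ for some $l<k$. This derivative is a sum of $N\times N$ minors of the matrix $(\partial^lF_a(s))_{l<2k,\,a\leq N}$, which must therefore have rank $N$. Its columns are the values of the polynomials $R_l(\bz(s),\bY)$ at $N$ points of $\CX_s$. This proves the claim.

\medskip
\textbf{Step 3: Using the relation.} Let $\CP$ be the space of polynomials over $K(s)$ of degree at most $D$ in each triple; its dimension is at most $N^2$. Let $\CJ_0\subset\CP$ be spanned by those monomial multiples of the $m$ equations of $\CX_s$ that lie in $\CP$. Then $\CP/\CJ_0$ has dimension $N$, and by Step 2 the $R_l(\bz(s),\bY)$ span it.

Let $\CJ$ be spanned by $\CJ_0$ and the products of $Q$ with the reduced monomials of degree at most $D-2$ in each triple. These products are independent modulo $\CJ_0$, because $\CX_s$ is irreducible and $Q$ is non-zero on it. So $\CJ$ has codimension
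\[
r=(D+1)^{2m}-(D-1)^{2m}\ll N/D .
\]
Choose a basis of $\CP$ consisting of $r$ of the polynomials $R_l(\bz(s),\bY)$, say those with $l\in\mathcal L$, together with some of the given generators of $\CJ$. The former have height $O(kh(s)+A)$ and the latter have height $O(h(s)+h(Q))$. Expanding the constant polynomial $1$ in this basis gives
\begin{equation}\label{eq:one}
1\equiv\sum_{l\in\mathcal L}\beta_lR_l(\bz(s),\bY)\pmod{\CJ},
\end{equation}
and by Cramer's rule the tuple $\beta=(\beta_l)$ satisfies
\begin{equation}\label{eq:cramer}
h(\beta)\ll r\bigl(kh(s)+A\bigr)+N^2\bigl(h(s)+h(Q)+\log N\bigr)\ll\frac ND\bigl(kh(s)+A\bigr).
\end{equation}

Let $v\in V$. All elements of $\CJ$ vanish at $\bu(\xi_v)$, by \eqref{eq:quadric}, Lemma \ref{lem:near} and the hypothesis on $Q$. So \eqref{eq:one} becomes $1=\sum_{l\in\mathcal L}\beta_l\,(\partial^lF)(\xi_v)$. On the other hand \eqref{eq:order} gives
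\[
|(\partial^lF)(\xi_v)|_v\leq|\xi_v|_v^{Nk/2}\cdot\begin{cases}\exp(cA)&\text{if $v$ is archimedean,}\\ |b|_v^{-ck}&\text{if $v$ is finite.}\end{cases}
\]
The first bound is Schwarz's lemma on $|t|\leq\epsilon$. For the second, all $i\in I$ are singular, so a power $b^{O(k)}$ clears all denominators of $\partial^lF$. Recall that $|\xi_v|_v^{-e}=|y(s)|_v$. Taking logarithms and summing over $v\in V$, we obtain
\[
\frac{Nk}{2e}\,\lambda(V)\leq h(\beta)+cA .
\]
With \eqref{eq:cramer} this gives $\lambda(V)\ll h(s)/D+N^3\log k$. Since $N\ll D^8$, the proposition follows.
\end{proof}

We also need the isogeny estimate of Masser and W\"ustholz, with polynomial dependence on the degree \cite[Th\'eor\`eme 1.4]{GR14}. If two elliptic curves are isogenous and their invariants $\alpha_1,\alpha_2$ lie in a field of degree $d$, then some isogeny between them has degree at most $c\,(d(1+h(\alpha_1)))^c$. Between curves without CM a cyclic isogeny has minimal degree. So a point with unlikely isogenies satisfies
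\begin{equation}\label{eq:MW}
M\ll(d\,h(s))^c .
\end{equation}

\begin{theorem}\label{thm:height}
Every point $s\in U(\Qb)$ with unlikely isogenies satisfies $h(s)\ll[K(s):\Q]^{27}$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:one} to each of the $O(d)$ relations of Proposition \ref{prop:relations}. By \eqref{eq:total} and \eqref{eq:MW},
\[
h(s)\leq c\,d\Bigl(\frac{h(s)}D+D^{25}\log\bigl(d\,h(s)\bigr)\Bigr)\qquad\text{for all }D\geq2 .
\]
Taking $D=2\lceil cd\rceil$ gives $h(s)\ll d^{26}\log(d\,h(s))$, and hence $h(s)\ll d^{27}$.
\end{proof}

\subsection{Galois orbits and the Zilber-Pink conjecture}

Theorem \ref{thm:height} and \eqref{eq:MW} give the following at once.

\begin{cor}[Large Galois orbits]\label{cor:LGO}
There is $\delta>0$ such that $[K(s):K]\gg M^\delta$ for every point $s\in U(\Qb)$ with unlikely isogenies.
\end{cor}

The passage from here to finiteness is due to Habegger and Pila \cite{HP12}; we include it for completeness. We use the following form of the Pila-Wilkie theorem \cite[Corollary 7.2]{HP16}. Let $\mathcal Z\subset\R^{n_1}\times\R^{n_2}$ be definable in $\R_{\mathrm{an},\exp}$ and let $\varepsilon>0$. There is a constant $c(\mathcal Z,\varepsilon)$ with the following property. Suppose that, for some $H\geq1$, the points of $\mathcal Z$ whose first component is an integer vector bounded by $H$ have more than $c(\mathcal Z,\varepsilon)H^\varepsilon$ distinct second components. Then there is a continuous path $[0,1]\to\mathcal Z$, real analytic on $(0,1)$, whose first component is semialgebraic and whose second component is non-constant.

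\begin{theorem}\label{thm:pairs}
Let $C\subset Y(1)^n$ be a Hodge generic irreducible curve over $\Qb$ with a chosen boundary point. Let $\{i_1,i_2\}\neq\{i_3,i_4\}$ be two-element sets of singular or CM coordinates, with at least one of the four singular. Then only finitely many $s\in C(\C)$ satisfy \eqref{eq:two} for some $M_1,M_2$.
\end{theorem}

\begin{proof}
By Hodge genericity each pair $(M_1,M_2)$ gives finitely many points, all algebraic. We may discard the points outside $U$ and, by Theorem \ref{thm:HP}, those at which one of the four coordinates is a singular modulus. If infinitely many remain, there are points $s$ with unlikely isogenies and $M$ arbitrarily large.

Since $j$ is definable on $\CF$, so is
\[
\mathcal Z=\bigl\{((\gamma_1,\gamma_2),\tau)\in\GL_2^+(\R)^2\times\CF^n:\ j(\tau)\in C,\ \tau_{i_2}=\gamma_1\tau_{i_1},\ \tau_{i_4}=\gamma_2\tau_{i_3}\bigr\}.
\]
The conjugates of $s$ over $K$ give $\gg M^\delta$ points of $\mathcal Z$ with distinct $\tau$, by Corollary \ref{cor:LGO}. Their matrices have integer entries of size $O(M^2)$, by Lemma \ref{lem:isogeny}(2). For large $M$ we therefore get a path in $\mathcal Z$ as above.

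Let $I=\{i_1,i_2,i_3,i_4\}$. Along the path the entries of $\gamma_1$ and $\gamma_2$ generate a field of transcendence degree at most $1$ over $\C$. As the two pairs are different, two of the $\tau_i$ with $i\in I$ are rational functions of these entries and of the other $|I|-2$. So some non-zero complex polynomial in $(\tau_i)_{i\in I}$ vanishes along the path. The image of the path in $C$ contains an arc in $U(\C)$. By analytic continuation, the polynomial vanishes on all continuations of one local lift $(\tau_i)_{i\in I}$ of $(x_i)_{i\in I}$. This lift is an $\SL_2(\Z)^I$-translate of the one in Lemma \ref{lem:monodromy}, and we contradict that lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:HP} we need only consider points on strongly special subvarieties of codimension at least $2$. Such a point satisfies \eqref{eq:two} for two different pairs of coordinates. These involve at least three indices, so one of them is singular. Now apply Theorem \ref{thm:pairs} to each of the finitely many choices of pairs.
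\end{proof}

\begin{remark}
The statement of \cite[Theorem 4.5]{Pap24} also allows all four indices in Theorem \ref{thm:pairs} to be CM. We do not prove that case, since we would have no relations at the finite near places. It does not arise in Theorem \ref{thm:main}, nor therefore in \cite[Theorems 1.4 and 1.5]{Pap24}.
\end{remark}

\end{document}
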